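\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,booktabs,enumitem}
\setlist[enumerate]{label={\upshape(\alph*)}}

\newcommand{\RT}{\mathrm{RT}}
\newcommand{\RTC}{\mathrm{RTC}}
\newcommand{\pexp}{\mathrm{pexp}}
\newcommand{\sm}{\operatorname{sum}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\dd}{\mathbf{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Repetition thresholds for products of factors:\\ Four letters and large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\RT_i(k)$ be the infimum of all $\beta$ for which some infinite $k$-ary word has no product of $i$ factors with exponent greater than $\beta$. Thus $\RT_1(k)$ is Dejean's repetition threshold, and $\RT_2(k)$ is the repetition threshold for circular factors. We prove that
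\begin{enumerate}
\item $\RT_i(4)=i+\tfrac12$ for all $i\geq 2$, as conjectured by Fleischmann, Ochem, and Reshadi; and
\item $\RT_i(k)=i+\tfrac1{k-1}$ for all $i\geq 1$ and $k\geq 19$.
\end{enumerate}
Taking $i=2$ confirms a conjecture of Mousavi and Shallit for all but fourteen alphabet sizes. The words built for (b) also prove Ochem's conjecture on extremal letter frequencies for every $k\geq 21$. Our constructions are verified without a computer.

\noindent
{\bf MSC 2010:} 68R15

\noindent
{\bf Keywords:} Repetition threshold; Circular factors; Products of factors; Letter frequency
\end{abstract}

\section{Introduction}

We write $u[t]$ for the letter in position $t$ of a word $u$, and $u[t:t']$ for the factor $u[t]\cdots u[t']$. Positions in finite words start at $0$. A positive integer $p$ is a \emph{period} of $u$ if $u[t]=u[t+p]$ whenever both letters are defined. The \emph{exponent} of a nonempty finite word is its length divided by its least period, and a word is \emph{$\beta^+$-free} if none of its factors has exponent above $\beta$. The \emph{repetition threshold} $\RT(k)$ is the least $\beta$ for which an infinite $\beta^+$-free word on $k$ letters exists. One has $\RT(2)=2$, $\RT(3)=\tfrac74$, $\RT(4)=\tfrac75$, and $\RT(k)=\tfrac{k}{k-1}$ for $k\geq5$. This was conjectured by Dejean~\cite{Dejean}, and the proof took nearly forty years; see~\cite{Pansiot,Carpi,CR,Rao}.

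Mousavi and Shallit~\cite{MS} asked what happens when a repetition may be assembled from several factors. For an infinite word $\w$, let $\pexp_i(\w)$ be the supremum of the exponents of the words $u_1\cdots u_i$, where the $u_j$ are factors of $\w$, and let
\[
\RT_i(k)=\inf\{\pexp_i(\w)\colon \mbox{$\w$ is an infinite word on $k$ letters}\}.
\]
They also defined the \emph{repetition threshold for circular factors} $\RTC(k)$, for which repetitions are forbidden in every conjugate of every factor. It is known that $\RTC(k)=\RT_2(k)$~\cite[Proposition 2]{FOR}. Mousavi and Shallit proved that $\RT_i(2)=2i$, that $\RTC(3)=\tfrac{13}4$, and that
\[
1+\RT(k)\leq \RTC(k)\leq 2\,\RT(k).
\]
They conjectured that
\[
\RTC(k)=\begin{cases}
5/2 &\mbox{if } k=4;\\
105/46 &\mbox{if } k=5;\\
(2k-1)/(k-1) &\mbox{if } k\geq 6,
\end{cases}
\]
and verified that these values are lower bounds. Fleischmann, Ochem, and Reshadi~\cite{FOR} found $\RT_i(3)$ for every $i$; it grows like $\tfrac32 i$. They deduced from $\RT_2(4)\geq\tfrac52$ that
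\begin{equation}\label{lower4}
\RT_i(4)\geq i+\tfrac12 \quad\mbox{for all } i\geq 2,
\end{equation}
and conjectured that equality holds. They also pointed out that their method cannot give any bound of the form $\RT_i(4)\leq i+c$. To our knowledge, no value $\RT_i(k)$ with $i\geq2$ and $k\geq4$ has been determined.

In Section~\ref{four} we prove that equality holds in~(\ref{lower4}). In Section~\ref{large} we prove that $\RT_i(k)=i+\tfrac1{k-1}$ for all $i\geq1$ and $k\geq19$. In each case one word is optimal for all of these values of $i$ at once. The conjecture of Mousavi and Shallit follows for $k=4$ and for $k\geq19$. We do not settle it for $5\leq k\leq 18$. The only computational fact that we quote in these proofs is~(\ref{lower4}).

Ochem~\cite{Ochem} proposed a different strengthening of Dejean's conjecture: there is an infinite $\tfrac{k}{k-1}^+$-free word on $k$ letters in which some letter has frequency $\tfrac1{k+1}$ (for $k\geq5$), and another in which some letter has frequency $\tfrac1{k-1}$ (for $k\geq6$). Chalopin and Ochem~\cite{CO} proved two small cases, and Rao~\cite{Rao} proved the conjecture for $9\leq k\leq38$. Our construction covers all larger alphabets. Further strengthenings, which concern circular words and growth rather than products, can be found in~\cite{MR,Tunev}.

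Our constructions share some features with the work of Currie, Mol, and Rampersad~\cite{CMR} on circular words. They take two morphisms whose blocks differ only by a short inner factor, locate the parts of a repetition by means of cuts, and show that the two kinds of block can be combined safely. They use the resulting freedom to control the length of the word. In Section~\ref{large} we also combine two versions of a block, but we use the freedom to make every factor reveal its own position. Section~\ref{four} borrows their cuts and their use of addition modulo $4$. Several other ingredients are not new. Describing a word by the distances between equal letters is a form of Pansiot's encoding~\cite{Pansiot}, and arranging it in rows follows Shur and Gorbunova~\cite{SG}. Perturbing a periodic encoding so as to obtain commuting permutations of order $4$, which then serve as counters, is an idea of Carpi~\cite{Carpi}.

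\section{$\RT_i(4)=i+\tfrac12$}\label{four}

We begin by reducing all values of $i$ to one property, which is used in both sections. We then obtain a word with this property by summing the fixed point of a short ternary morphism modulo $4$.

\begin{definition}
Let $\w$ be an infinite word, and let $p,e\geq1$. A \emph{spliced repetition} of $\w$ with \emph{period} $p$ and \emph{excess} $e$ is a word of length $p+e$ and period $p$, all of whose factors of length $p+1$ occur in $\w$. For $\beta\geq1$, we call $\w$ \emph{robustly $\beta^+$-free} if every spliced repetition of $\w$ satisfies $p+e\leq\beta p$.
\end{definition}

A spliced repetition need not occur in $\w$, so this is a strengthening of $\beta^+$-freeness.

\begin{lemma}\label{products}
If $\w$ is robustly $\beta^+$-free, then $\pexp_i(\w)\leq i-1+\beta$ for every $i\geq1$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_i$ be factors of $\w$, let $p$ be the least period of $u_1\cdots u_i$, and extend this word to a two-sided word $z$ of period $p$. Call $t\in\Z$ \emph{marked} if $z[t:t+p]$ occurs in $\w$. This depends only on $t$ modulo $p$. Put $n_j=|u_1\cdots u_j|$ and $f_j=n_j-jp$, so that $f_0=0$. Since $u_j$ occurs in $\w$, every $t$ with $n_{j-1}\leq t<n_j-p$ is marked. Subtracting $(j-1)p$, we see that every $t$ with $f_{j-1}\leq t<f_j$ is marked.

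Suppose that $f_i>0$. Each $t$ with $0\leq t<f_i$ satisfies $f_{j-1}\leq t<f_j$ for some $j$. Hence $z[0:p+f_i-1]$ is a spliced repetition with excess $f_i$, and $f_i\leq(\beta-1)p$. This inequality is trivial if $f_i\leq 0$. Thus $n_i=ip+f_i\leq(i-1+\beta)p$.
\end{proof}

Define the morphism $\mu$ on $\{1,2,3\}^*$ by
\[
1\mapsto 23,\qquad 2\mapsto 213,\qquad 3\mapsto 21,
\]
and let $\dd=\mu^\omega(2)=213\,23\,21\,213\,21\,213\,23\cdots$. Define the word $\w_4$ over $\Z/4\Z$ by $\w_4[0]=0$ and $\w_4[t+1]=\w_4[t]+\dd[t]$, so that
\[
\w_4=023203120102312132\cdots.
\]
Let $\sm(z)$ be the sum of the letters of $z$ modulo $4$, and let $z^\Z$ be the two-sided word $\cdots zzz\cdots$. The following facts are immediate.
\begin{itemize}
\item Each block $\mu(a)$ begins with $2$ and contains no other $2$. So in any image of $\mu$, the \emph{cuts} between blocks lie exactly to the left of the $2$'s.
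\item No word of $\mathcal F=\{31,11,33,22\}$ occurs in $\dd$.
\item We have $\sm(\mu(z))=\sm(z)$ for every $z$.
\item The lengths $A_n=|\mu^n(1)|=|\mu^n(3)|$ and $B_n=|\mu^n(2)|$ satisfy $A_0=B_0=1$, $A_{n+1}=A_n+B_n$, and $B_{n+1}=2A_n+B_n$. In particular $A_n\leq B_n\leq 2A_n$.
\end{itemize}

Each $f\in\mathcal F$ gives rise to a sequence of words $F_n(f)$ that are missing from $\dd$. Let $F_0(f)=f$, and define $F_1(f)$ and a weight $\kappa(f)$ by the table on the left.
\[
\begin{array}{c|cccc}
f&31&11&33&22\\\hline
F_1(f)&123&2323&1212&13213\\
\kappa(f)&0&1&1&2
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
\mbox{prefix}&12&32&13&23\\
\lambda&3&1&23&13\\\hline
\mbox{suffix}&21&23&12&13\\
\pi&23&21&213&212
\end{array}
\]
For $n\geq1$, write $F_n(f)=as_nb$ with $a$ and $b$ letters. Read $\lambda$ and $\pi$ from the table on the right, using the prefix and the suffix of length $2$ of $F_n(f)$, and put $F_{n+1}(f)=\lambda\mu(s_n)\pi$. As $\mu(s_n)$ begins with $2$, this step exchanges the prefixes $12\leftrightarrow32$ and $13\leftrightarrow23$, and the suffixes $21\leftrightarrow23$ and $12\leftrightarrow13$. So the recursion is well defined.

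\begin{lemma}\label{missing}
Let $f\in\mathcal F$ and $n\geq0$.
\begin{enumerate}
\item If $f$ occurs in a two-sided word $x$, then $F_n(f)$ occurs in $\mu^n(x)$.
\item The word $F_n(f)$ does not occur in $\dd$.
\item We have $|F_n(f)|-1=A_n+\kappa(f)(B_n-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $F_1(f)$ occurs in $\mu(f)2$. For $n\geq 1$, the word $\lambda$ is a suffix of $\mu(a)$ and $\pi$ is a prefix of $\mu(b)2$, so the claim follows by induction.

For (b), the case $n=0$ was noted above. The cuts in $1|23$, $23|23$, $1|21|2$, and $13|213$ show that an occurrence of $F_1(f)$ in $\dd=\mu(\dd)$ yields an occurrence of $f$ in $\dd$. Now suppose that $\lambda\mu(s_n)\pi$ occurs in $\dd$, where $n\geq1$. There is a cut on each side of $\mu(s_n)$, so $\dd$ has a factor $a's_nb'$ such that $\lambda$ is a suffix of $\mu(a')$ and $\pi$ is a prefix of $\mu(b')2$. If $\lambda\neq3$, this forces $a'=a$. If $\lambda=3$, then $a'\in\{1,2\}$ and $s_n$ begins with $2$. Since $22$ does not occur in $\dd$, we get $a'=1=a$. Likewise, $\pi\neq21$ forces $b'=b$. If $\pi=21$, then $b'\in\{2,3\}$ and $s_n$ ends with $2$, so $b'=3=b$. Thus $F_n(f)$ occurs in $\dd$, and (b) follows by induction.

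For (c), let $s_0$ be the empty word $\varepsilon$. The tables give $s_{n+1}=\lambda_0\mu(s_n)\pi_0$ for all $n\geq0$, where $(\lambda_0,\pi_0)$ is $(\varepsilon,2)$, $(3,2)$, $(\varepsilon,21)$, or $(3,21)$ for $f=31$, $11$, $33$, or $22$, respectively. The word $\lambda_0\pi_0$ consists of one $2$ and $\kappa(f)$ odd letters. Hence
\[
|s_n|=\sum_{j<n}\bigl(B_j+\kappa(f)A_j\bigr)=A_n-1+\kappa(f)\frac{B_n-1}{2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{conjugates}
Let $z\in\{1,2,3\}^+$ have length $p$ and $\sm(z)=0$. If the factors of length $p$ that start at some $e$ consecutive positions of $z^\Z$ all occur in $\dd$, then $e\leq p/2$.
\end{lemma}

\begin{proof}
If $z^\Z$ contains no word of $\mathcal F$, then it contains $2$, and successive $2$'s are separated by $1$, $3$, or $13$. In that case $z$ is conjugate to the image under $\mu$ of a shorter word. Repeating this step, we find $n\geq0$ and a word $y$ such that $z$ is conjugate to $\mu^n(y)$ and $y^\Z$ contains some $f\in\mathcal F$. Note that $\sm(y)=0$. By Lemma~\ref{missing}, the word $F=F_n(f)$ occurs in $z^\Z$ but not in $\dd$.

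\medskip\noindent
\textbf{Case 1:} $y$ is a power of the letter $2$.

Then $|y|\geq2$ and $f=22$. So $z^\Z$ has period $B_n\leq p/2$, and $|F|=A_n+B_n\leq p$. An occurrence of $F$ starts at one of any $B_n$ consecutive positions, so $e<B_n\leq p/2$.

\medskip\noindent
\textbf{Case 2:} $y$ contains an odd letter.

Let $y$ contain $c$ odd letters and $c'$ copies of $2$. Then $c$ is even, $c\geq2$, and $p=cA_n+c'B_n$. We claim that
\[
p\geq 2A_n+\kappa(f)(B_n-1)=2(|F|-1).
\]
This is clear if $c'\geq\kappa(f)$. If $f=22$, then $c'\geq2$, so the only other possibility is that $c'=0$ and $f\in\{11,33\}$. Then $y\notin\{13,31\}$, so $\sm(y)=0$ gives $c\geq4$, and $p\geq4A_n\geq2A_n+B_n$. This proves the claim.

In particular $|F|\leq p$. Each occurrence of $F$ in $z^\Z$ lies inside $p-|F|+1$ consecutive factors of length $p$, and such occurrences recur with period $p$. Hence $e\leq|F|-1\leq p/2$.
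\end{proof}

\begin{theorem}\label{main4}
The word $\w_4$ is robustly $\tfrac32^+$-free. Consequently, $\RT_i(4)=i+\tfrac12$ for all $i\geq2$, and $\RTC(4)=\tfrac52$.
\end{theorem}

\begin{proof}
Let $v$ be a spliced repetition of $\w_4$ with period $p$ and excess $e$. The differences $v[t+1]-v[t]$ form a word of length $p+e-1$ and period $p$. Each of its $e$ factors of length $p$ occurs in $\dd$, and has sum $0$ because $v[t+p]=v[t]$. Lemma~\ref{conjugates} gives $e\leq p/2$. The rest follows from Lemma~\ref{products} and~(\ref{lower4}).
\end{proof}

\section{$\RT_i(k)=i+\tfrac1{k-1}$ for $k\geq19$}\label{large}

The plan of this section is as follows. We start from a periodic word $S$, in which we choose a sparse set of \emph{sites}. At each site we may either do nothing, or reorder four letters and carry the new names forward. We show that no combination of these choices creates a short repetition of large exponent. We also show that two such words can be joined wherever they agree on $k-1$ letters, which allows us to treat spliced repetitions as ordinary ones. Finally, we make the choices so that a factor of length $e\geq k-1$ determines its position modulo a number at least $(k-1)e$.

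Fix $k$ and $\eta\in\{-1,1\}$ such that $R=k+\eta\geq20$. The choice $\eta=1$ suffices for products of factors, and both signs are needed for letter frequencies. Let
\[
m=\lfloor R/2\rfloor,\qquad h=k-m,\qquad r=\lfloor m/2\rfloor-1,\qquad T=hR.
\]
Then
\[
r\geq4,\qquad 2r+2\leq m\leq2r+3,\qquad h\geq m-1\geq9,\qquad 2h\geq k-1,\qquad R-m=h+\eta.
\]
Our $k$ letters are $x_0,\dots,x_{m-1}$ and $y_0,\dots,y_{h-1}$, with the subscripts of the $y$'s read modulo $h$. If $t=aR+c$ with $a\in\Z$ and $0\leq c<R$, we say that position $t$ lies in \emph{row} $a$ and \emph{column} $c$. Define the two-sided word $S$ by
\[
S[aR+c]=\begin{cases}x_{(c-1)/2}&\mbox{if $c$ is odd};\\ y_{\eta a+c/2}&\mbox{if $c$ is even}.\end{cases}
\]
A row has $h+\eta$ even columns, so the $y$'s appear in cyclic order, as do the $x$'s. The word $S$ has period $T$.

For a two-sided word $u$, let $g_u(t)=t-t'-k$, where $t'$ is the last position before $t$ with $u[t']=u[t]$. We abbreviate the values $-1$ and $1$ to $-$ and $+$. In an odd column we have $g_S=\eta$. A letter in an even column $c$ was last seen in column $c+2\eta$ of the previous row, provided that this column exists, and then $g_S=-\eta$. In the one remaining even column, $g_S$ is $-\eta$ if $R$ is even and $0$ if $R$ is odd. So every row of $g_S$ reads as follows.
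\[
\begin{array}{c|cc}
&R\mbox{ even}&R\mbox{ odd}\\\hline
\eta=1&({-}{+})^m&({-}{+})^m0\\
\eta=-1&({+}{-})^m&0({-}{+})^m
\end{array}
\]

For $1\leq j\leq r$, let $Q_j=\{x_{2j-1},x_{2j},y_{-2j},y_{1-2j}\}$. These sets are disjoint, and none contains $x_0$, $x_{m-1}$, or $y_0$. Define $\tau_j=a_jR+c_j$, with $0\leq a_j<h$, by the following table.
\[
\begin{array}{c|ccc}
&a_j \bmod h&c_j&S[\tau_j:\tau_j+3]\\\hline
\eta=1&1-4j&4j-2&y_{-2j}\,x_{2j-1}\,y_{1-2j}\,x_{2j}\\
\eta=-1&4j&4j-1&x_{2j-1}\,y_{-2j}\,x_{2j}\,y_{1-2j}
\end{array}
\]
When $j$ is understood, we write $S[\tau_j:\tau_j+3]=z_1z_2z_3z_4$. Let $\rho_j$ be the cyclic permutation $(z_1,z_2,z_4,z_3)$ of $Q_j$. For $s\in\Z$, the \emph{site} $(j,s)$ is the interval of four positions that starts at $\tau_j+sT$. We record three properties.
\begin{enumerate}[label=(S\arabic*)]
\item If a site $(j,s)$ starts at $\sigma$, then $g_S$ reads ${+}{-}{+}{-}{+}{-}$ on $[\sigma-1,\sigma+4]$. Hence $S[\sigma-k:\sigma-k+3]=z_2z_1z_4z_3$, and no letter of $Q_j$ occurs in $S$ strictly between $\sigma-k+3$ and $\sigma$.
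\item Sites are disjoint, and positions in different sites are never at distance $1$ or $k$. Indeed, sites with different $j$ use disjoint intervals of columns, placed in order within $[2,R-2]$. Two such positions would lie in adjacent columns and in equal or adjacent rows. But the rows of distinct sites with the same $j$ differ by a multiple of $h\geq9$, and those with consecutive $j$ differ by $\pm4$ modulo $h$.
\item Every interval of at least $k-1$ positions contains, for each $j$, a position $t$ with $S[t]\in Q_j$. Indeed, it misses at most two columns, which are cyclically adjacent, so it meets column $4j-1$ or column $4j+1$.
\end{enumerate}

\begin{definition}
Let $\gamma_1,\dots,\gamma_r\colon\Z\to\Z/4\Z$ satisfy $\gamma_j(s)-\gamma_j(s-1)\in\{0,1\}$ for all $j$ and $s$. The \emph{mixed word} with \emph{counters} $\gamma_1,\dots,\gamma_r$ is given by
\[
u[t]=\rho_j^{\,\gamma_j(s)}(S[t]) \quad\mbox{if $S[t]\in Q_j$ and } s=\lfloor(t-\tau_j)/T\rfloor,
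\]
and by $u[t]=S[t]$ if $S[t]$ lies in no $Q_j$. The site $(j,s)$ is \emph{active} if $\gamma_j(s)\neq\gamma_j(s-1)$, and \emph{idle} otherwise.
\end{definition}

A shift of a mixed word by a multiple of $T$ is again a mixed word. Note also that the letter $u[t]$ determines $\gamma_j(s)$ once $S[t]\in Q_j$ is known.

\begin{lemma}\label{short}
Let $u$ be a mixed word. If a factor of length $e\leq3$ occurs in $u$ at positions $t$ and $t+p$, where $p\geq1$, then $p\geq(k-1)e$.
\end{lemma}

\begin{proof}
We first compute $g=g_u$. From the start of site $(j,s)$ up to the start of site $(j,s+1)$, the letters of $Q_j$ are renamed by one fixed permutation, and all four of them occur in site $(j,s)$. So $g=g_S$ except on active sites. Suppose that an active site starts at $\sigma$. By (S1), we may write $u[\sigma-k:\sigma-k+3]=\ell_2\ell_1\ell_4\ell_3$, and then $u[\sigma:\sigma+3]=\ell_2\ell_4\ell_1\ell_3$. So on an active site, ${-}{+}{-}{+}$ is replaced by $0{-}{+}0$.

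By (S1) and (S2), the sequence $g$ is a concatenation of the blocks ${-}{+}$ and $0$, with no two $0$'s adjacent. Thus consecutive values of $g$ differ, and any three consecutive values include both $-$ and $+$.

The case $e=1$ is now clear. If $e=2$ and $p<2(k-1)$, then $g(t+p)=g(t+p+1)=p-k$, which is impossible.

Let $e=3$, and suppose that $p<3(k-1)$. We know that $p\geq2(k-1)>k+1$, so each of the three letters occurs exactly once between its two given occurrences. Therefore
\[
p-2k=g(n)+g(n-k-g(n))\quad\mbox{for all } n\in J=[t+p,t+p+2].
\]
As $g$ takes both values $-$ and $+$ on $J$, we get $p=2k$ and $g(n-k-g(n))=-g(n)$. Every $-$ is followed by $+$, and every $+$ is preceded by $-$. Checking the three values of $g(n)$, we obtain $g(n-k)=g(n)$ for all $n\in J$.

On the other hand, $g_S(n-k)=g_S(n+\eta)\neq g_S(n)$. So $J$ or $J-k$ meets an active site. Having length $3$, it contains an endpoint $n'$ of that site, and $g(n')=0$. By (S2), the positions $n'\pm k$ lie in no site, so $g(n'\pm k)=g_S(n'\mp\eta)$. Both values are nonzero by (S1), a contradiction.
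\end{proof}

The next lemma plays the role of the existence of cuts.

\begin{lemma}\label{cut}
If $u$ and $u'$ are mixed words and $u[t:t+3]=u'[t':t'+3]$, then $t\equiv t'\pmod T$.
\end{lemma}

\begin{proof}
Partition the alphabet into \emph{classes}, namely the sets $Q_j$ and the remaining singletons. Corresponding letters of $P=S[t:t+3]$ and $P'=S[t':t'+3]$ lie in the same class. If one of $P$ and $P'$ contains $x_0$ or $x_{m-1}$, then the other has this letter in the same place, so $t\equiv t'\pmod R$. Otherwise $x$'s and $y$'s alternate in both words, since two $y$'s can be adjacent only between $x_{m-1}$ and $x_0$. This leaves two cases.

\medskip\noindent
\textbf{Case 1:} $P$ and $P'$ have their $x$'s in the same places.

The classes divide each of the cyclic sequences $(x_a)$ and $(y_b)$ into arcs of length at most $2$. So two successive letters of either sequence are determined by their classes. Now $P$ contains two successive $y$'s, and it contains $x_0$, $x_{m-1}$, or two successive $x$'s. Hence $P$ and $P'$ share an $x$ in the same place, which gives $t\equiv t'\pmod R$. They also share a $y$ in the same place, so the rows of $t$ and $t'$ agree modulo $h$.

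\medskip\noindent
\textbf{Case 2:} $P$ and $P'$ alternate, and one has $x$'s where the other has $y$'s.

The first letters of $P$ and $P'$ lie in a common class $Q_j$, and the third letters lie in a common class $Q_{j'}$. The order of the $x$'s gives $j'\in\{j,j+1\}$, and the order of the $y$'s gives $j'\in\{j,j-1\}$. Hence $j'=j$, and the pairs $(S[t],S[t+2])$ and $(S[t'],S[t'+2])$ are $(z_1,z_3)$ and $(z_2,z_4)$ in some order. By (S1), no site $(j,s)$ starts at $t+1$ or $t+2$. So the same power of $\rho_j$ is applied at $t$ and at $t+2$, and likewise at $t'$ and $t'+2$. It follows that some power of $\rho_j$ sends $z_1$ to $z_2$ and $z_3$ to $z_4$. But the only power sending $z_1$ to $z_2$ is $\rho_j$ itself, and $\rho_j(z_3)=z_1$. So this case does not occur.
\end{proof}

\begin{lemma}\label{join}
Suppose that mixed words $u$ and $u'$ agree on an interval $I$ of at least $k-1$ positions. Then the word that equals $u$ up to the end of $I$, and equals $u'$ from the start of $I$ onwards, is a mixed word.
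\end{lemma}

\begin{proof}
For each $j$, use (S3) to choose $t_j\in I$ with $S[t_j]\in Q_j$, and let $s_j=\lfloor(t_j-\tau_j)/T\rfloor$. The $j$th counters of $u$ and $u'$ agree at $s_j$. Take the counter of $u$ for $s\leq s_j$, and that of $u'$ for $s\geq s_j$. The resulting mixed word agrees with $u$ before $I$, with $u'$ after $I$, and with both on $I$.
\end{proof}

We now choose the counters. Let $N=4^{r-1}$. For $s\neq0$, let $2^{\nu(s)}$ be the largest power of $2$ dividing $s$, and let $\delta(s)\in\{0,1\}$ be the parity of $\lfloor s/(2^{\nu(s)}N)\rfloor$. Let $\delta(0)=0$. This is a variant of the paperfolding sequence. Let $\w$ be the mixed word with counters
\begin{align*}
\gamma_1(s)&=s;\\
\gamma_2(s)&=\gamma_2(s-1)+\delta(s),\quad \gamma_2(0)=0;\\
\gamma_j(s)&=s-\left\lfloor s/4^{j-2}+\tfrac12\right\rfloor\quad\mbox{for } 3\leq j\leq r.
\end{align*}
No site $(1,s)$ is idle. For $j\geq3$, the site $(j,s)$ is idle exactly when $s\equiv2^{2j-5}\pmod{2^{2j-4}}$. These values of $s$ are even, and no value belongs to two different $j$. Since $0\leq\tau_j<T$, we conclude that
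\begin{equation}\label{idle}
\mbox{distinct idle sites of $\w$ with $j\geq3$ start more than $T$ positions apart.}
\end{equation}

For $e\geq k-1$, let $M(e)=2^nNT$, where $n$ is the largest positive integer with $2^nT+k\leq e$, or $n=0$ if there is none. Note that $M(e)$ divides $M(e')$ whenever $e\leq e'$.

\begin{lemma}\label{long}
Let $e\geq k-1$. Any two occurrences in $\w$ of a factor of length $e$ start at positions congruent modulo $M(e)$. Moreover, $M(e)\geq(k-1)e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cut}, the occurrences start at $t$ and $t+qT$ for some integers $t$ and $q$. By (S3), for each $j$ there is an $s$ with $\gamma_j(s+q)=\gamma_j(s)$. Taking $j=1$ gives $4\mid q$. If $3\leq j\leq r$ and $4^{j-2}\mid q$, then
\[
0\equiv\gamma_j(s+q)-\gamma_j(s)\equiv q-q/4^{j-2}\pmod4,
\]
so $4^{j-1}\mid q$. By induction, $N\mid q$.

Let $n$ be as in the definition of $M(e)$, and suppose that $n\geq1$. The first occurrence contains both $\sigma$ and $\sigma-k$ for the starting positions $\sigma$ of $2^n$ consecutive sites $(2,s)$. By (S1), the letters in these two positions determine $\gamma_2(s)$ and $\gamma_2(s-1)$. Thus $\delta(s+q)=\delta(s)$ for $2^n$ consecutive values of $s$. Let $0\leq\nu<n$, and suppose that $2^\nu N\mid q$. One of these values of $s$ has $\nu(s)=\nu$. Then $\nu(s+q)=\nu$ as well, and
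\[
0=\delta(s+q)-\delta(s)\equiv q/(2^\nu N)\pmod2.
\]
So $2^{\nu+1}N\mid q$, and by induction $2^nN\mid q$.

Finally, we have $e<2^{n+1}T+k\leq\tfrac52\cdot2^nT$ and $k-1\leq R\leq4r+7$. Since $\tfrac52(4r+7)\leq4^{r-1}$ for $r\geq4$, it follows that $(k-1)e\leq M(e)$.
\end{proof}

\begin{theorem}\label{robust}
The word $\w$ is robustly $\tfrac{k}{k-1}^+$-free.
\end{theorem}

\begin{proof}
Suppose that $v$ is a spliced repetition of $\w$ with period $p$ and excess $e>p/(k-1)$. Passing to a prefix, we may assume that $e=\lfloor p/(k-1)\rfloor+1$. Lemma~\ref{short}, applied to an occurrence of $v[0:p]$, gives $p\geq k-1$. In particular $e\leq p$.

For $0\leq\ell<e$, let $v[\ell:\ell+p]$ occur in $\w$ at position $t_\ell$. Consecutive words in this list overlap in $p$ letters, so Lemma~\ref{long} gives
\begin{equation}\label{aligned}
t_\ell\equiv t_0+\ell\pmod{M(p)}.
\end{equation}
Hence for each $\ell$ there is a shift of $\w$ by a multiple of $T$ that contains $v[\ell:\ell+p]$ at position $t_0+\ell$. Joining these shifts one after another by Lemma~\ref{join}, we obtain a mixed word that contains all of $v$. The prefix and the suffix of length $e$ of $v$ are equal, and $p<(k-1)e$. So $e\geq4$ by Lemma~\ref{short}, and then $T\mid p$ by Lemma~\ref{cut}.

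\medskip\noindent
\textbf{Case 1:} $p\geq2T$.

Here $e>2hR/(k-1)\geq k-1$. The prefix of length $e$ of $v$ occurs in $\w$ at $t_0$. The suffix of length $e$ occurs at $t_{e-1}+p-e+1$, which is congruent to $t_0+p$ modulo $M(e)$ by~(\ref{aligned}). Lemma~\ref{long} now gives $M(e)\mid p$, so $p\geq(k-1)e$, a contradiction.

\medskip\noindent
\textbf{Case 2:} $p=T$.

Since $2h\geq k-1$, we have $T/(k-1)\geq h+\eta=R-m$ for either value of $\eta$. So the interval $I=[t_0,t_0+e-1]$ has at least $R-m+1$ positions. Say that $I$ \emph{meets} $Q_j$ if $S[t]\in Q_j$ for some $t\in I$.

Suppose that $I$ meets $Q_j$, and let $t=t_0+\ell$ be the last such position. We have $\w[t_\ell]=\w[t_\ell+T]$, so the site $(j,s)$ that starts in $(t_\ell,t_\ell+T]$ is idle. Thus $j\neq1$. If $j\geq3$, then whether $(j,s)$ is idle depends only on $s$ modulo $N$. By~(\ref{aligned}), the site $(j,s')$ that starts in $(t,t+T]$ is therefore idle in $\w$. By the choice of $t$, this site starts among the $T$ positions that follow $I$. In view of~(\ref{idle}), we have shown that $I$ does not meet $Q_1$, and meets at most one $Q_j$ with $j\geq3$.

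In particular, $I$ avoids columns $3$ and $5$. After translating $I$ by a multiple of $R$, we may assume that $I\subseteq[6,R+2]$. Its first position $\alpha$ then satisfies $6\leq\alpha\leq m+2$, and $I$ contains $[\alpha,\alpha+m]$. Let $j=\max\{3,\lceil(\alpha-1)/4\rceil\}$. Since $\alpha\leq2r+5\leq4r-3$, we have $3\leq j\leq r-1$. Since $\alpha\geq6$ and $m\geq10$, we also have $\alpha\leq4j+1$ and $4j+3\leq\alpha+m$. Columns $4j+1$ and $4j+3$ hold $x_{2j}\in Q_j$ and $x_{2j+1}\in Q_{j+1}$, so $I$ meets both $Q_j$ and $Q_{j+1}$. This is a contradiction.
\end{proof}

The main results of this section follow by restricting $\w$ to the nonnegative positions.

\begin{theorem}\label{mainlarge}
For all $k\geq19$ and $i\geq1$, we have $\RT_i(k)=i+\tfrac1{k-1}$. In particular, $\RTC(k)=\tfrac{2k-1}{k-1}$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{robust} with $\eta=1$, together with Lemma~\ref{products}. For the lower bound, consider any infinite word on $k$ letters. If every $k$ consecutive letters are distinct, then the word has period $k$, and its factors have unbounded exponent. Otherwise it has a factor $za$, where $a$ is the first letter of $z$ and $|z|\leq k-1$. Then $z^{i-1}\cdot za$ is a product of $i$ factors with exponent at least $i+\tfrac1{k-1}$.
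\end{proof}

\begin{theorem}\label{frequency}
There is an infinite $\tfrac{k}{k-1}^+$-free word on $k$ letters with a letter of frequency $\tfrac1{k+1}$ for every $k\geq19$, and one with a letter of frequency $\tfrac1{k-1}$ for every $k\geq21$.
\end{theorem}

\begin{proof}
The letter $x_0$ lies in no $Q_j$, so it occurs in $\w$ exactly in column $1$. Its frequency is therefore $1/(k+\eta)$. Apply Theorem~\ref{robust} with $\eta=1$ and with $\eta=-1$.
\end{proof}

\section{Conclusion}

Together with the results of~\cite{MS,FOR}, Theorems~\ref{main4} and~\ref{mainlarge} give the following values for $i\geq2$:
\[
\RT_i(k)=\begin{cases}
2i&\mbox{if } k=2;\\
\tfrac{3i}2+\tfrac14&\mbox{if $k=3$ and $i$ is even};\\
\tfrac{3i}2+\tfrac16&\mbox{if $k=3$ and $i$ is odd};\\
i+\tfrac12&\mbox{if } k=4;\\
i+\tfrac1{k-1}&\mbox{if } k\geq19.
\end{cases}
\]
Theorem~\ref{frequency} and the work of Rao~\cite{Rao} establish Ochem's conjecture for every $k\geq9$.

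For $5\leq k\leq18$, Theorem~\ref{main4} and the lower bound in the proof of Theorem~\ref{mainlarge} give $i+\tfrac1{k-1}\leq\RT_i(k)\leq i+\tfrac12$, but the exact values remain open for $i\geq2$. We conjecture that a robustly $\tfrac{k}{k-1}^+$-free word on $k$ letters exists for every $k\geq6$. The smaller alphabets do not leave room for the four counters used here, so another construction will be needed for them.

\end{document}
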